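# Local Cohomology and Intrinsic Stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanda recovered the coarsest cellular stratification of a regular CW complex into cohomology manifolds from a localization of its face poset. We prove that this stratification is coarser than every filtration along which the local homology of the skeleta is locally constant. The competing strata need not be unions of cells, and no conical structure or frontier axiom is assumed. The localized category turns out to be a topological invariant, and the existence theorem extends to spaces without cell structures. We also compute the strata in one pass, with one acyclicity test per cell. For simplicial complexes this takes linear time up to dimension three. In each higher dimension the rational problem is equivalent to deciding invertibility of sparse matrices.

## 1. Introduction

To stratify a space is, roughly, to cut it into manifolds along which its singularities do not change. Whether there is a coarsest way to do so depends on what must stay unchanged.

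Consider a 2-sphere whose poles have been identified. Each meridian closes up to a circle, and the complement of that circle is a dense open disk. Thus each meridian yields a decomposition into two manifolds, one lying in the frontier of the other. A common coarsening of all these decompositions has a single piece, which is not a manifold.

Local homology disqualifies the meridians, because it changes at the singular point. Nanda [15] showed that if one controls the local cohomology of all the skeleta, then a regular CW complex $X$ has a **canonical stratification**, which is coarsest *among stratifications by unions of cells*. Its strata are the isomorphism classes of a category $\mathbf S$ obtained by inverting certain face relations. That theorem does not compare the canonical strata with those which cut across cells or are wildly embedded.

Call a finite filtration by closed subsets $F_k$ **uniform** if its successive differences are locally connected, and the local homology sheaves of every $F_k$ are locally constant on each difference. The components of the differences are its strata. Coefficients lie in an arbitrary nonzero commutative ring $R$. We first give a short form of our main result, whose complete form is Theorem 5.3.

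**Theorem 1.1.** *Let $X$ be a locally finite, finite-dimensional regular CW complex. Two cells are isomorphic in $\mathbf S$ if and only if some uniform filtration of the underlying space, cellular or not, has a stratum meeting both. The canonical strata, and $\mathbf S$ up to equivalence, depend only on the topology of $X$. The face relations inverted in $\mathbf S$ can be found with at most one acyclicity test per cell.*

Three further results accompany this one.

1. Uniform filtrations automatically satisfy the axiom of the frontier (Proposition 3.3). This is our substitute for a local product structure, and it is the main technical step.
2. Cells are not needed for existence. For noetherian $R$, a finite-dimensional locally compact metrizable space has a coarsest uniform filtration as soon as it has one with finitely generated local homology (Theorem 4.5).
3. The canonical strata of a simplicial complex of dimension at most three can be found in linear time. From dimension four onwards, finding them is at least as hard as deciding whether a sparse matrix is invertible, and over $\mathbb Q$ the two problems are equivalent (Theorem 6.3).

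Section 2 fixes definitions and Section 3 derives the frontier axiom. Section 4 proves the universal property, and Section 5 gives the test for a single cell. Section 6 treats computation and does not rely on Sections 3 and 4.

### Context

The idea of repeatedly removing the open set where certain sheaves are locally constant is due to Goresky and MacPherson [9, §4]. Their comparison with other stratifications uses the local cone structure of those stratifications, as does the King–Sullivan construction of intrinsic stratifications [13]. Rourke and Sanderson [17] studied homology stratifications of PL spaces and constructed a topologically invariant one. Uniformity is their "very strong" condition, with the PL and dimension requirements dropped.

Brown and Wang [4] and Nanda and Patel [16] construct stratifications adapted to a given sheaf or bisheaf, within a fixed finite poset or triangulation. Invariance of a filtration defined by local homology is to be expected from [9, 17]. What is new in Section 4 is the comparison with competitors that have neither cells nor cones.

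The closest algorithmic work is by Asai and Shah [1]. They also descend through the face poset, and they avoid testing maps altogether. In dimension at most three they obtain quadratic time, or linear time under a further assumption. However, each stage of their construction consults only the local homology of the remaining subcomplex, so it can produce a different filtration. If a 2-sphere is attached at one point to the boundary of a disk, they leave that point in the boundary circle, whereas the canonical stratification isolates it (Example 5.2).

Recovering a category of paths from its constructible sheaves is the approach of Clausen and Ørsnes Jansen and of Haine, Porta and Teyssier; see [10]. We use an elementary form of it in Proposition 4.3. Edelsbrunner and Parsa [8] reduced sparse matrix rank to Betti numbers of 2-complexes. Chambers, Parsa and Schreiber [5] encoded matrices by linking numbers, using link diagrams of quadratic size. Our reduction also uses linking numbers, and achieves linear size by working in a thickened surface.

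## 2. Preliminaries

We follow [3, 12] for sheaves and Verdier duality, and [6] for cellular sheaves. Throughout, a **space** is locally compact, metrizable and of finite covering dimension. A **CW complex** is regular, locally finite and finite-dimensional.

### 2.1. Local homology

Let $a$ be the map from a space $X$ to a point. For a locally closed set $A\subset X$ and an abelian group $G$, put $\mathbf D(A;G)=\mathrm R\mathcal Hom(\mathbb Z_A,a^!G)$. This is the derived direct image of the dualizing complex of $A$ with coefficients in $G$. It is bounded and vanishes off $\overline A$. For open $U\subset X$, Verdier duality gives
$$
\mathrm R\Gamma(U;\mathbf D(A;G))\simeq \mathrm{RHom}_{\mathbb Z}\big(\mathrm R\Gamma_c(U\cap A;\mathbb Z),G\big). \tag{1}
$$

Write $\mathbf D(A)=\mathbf D(A;R)$. Let $\mathbf H_q(A)$ be its cohomology sheaf in degree $-q$, and put $\mathbf H(A)=\bigoplus_q\mathbf H_q(A)$. For closed $A$ these are the Borel–Moore **local homology sheaves** of $A$. If $B$ is closed in $A$, there is an exact triangle
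$$
\mathbf D(B)\to\mathbf D(A)\to\mathbf D(A-B)\xrightarrow{+1}, \tag{2}
$$
which splits when $B$ is also open in $A$.

### 2.2. Uniform filtrations

**Definition 2.1.** A filtration $\varnothing=F_{-1}\subset F_0\subset\dots\subset F_r=X$ by closed sets is **uniform** if each **layer** $L_i=F_i-F_{i-1}$ is locally connected, and each $\mathbf H(F_k)$ is locally constant on each layer. Its **strata** are the components of the layers. A union of strata is called **saturated**. The filtration has **finite type** if $R$ is noetherian and all stalks of all $\mathbf H(F_k)$ are finitely generated.

Strata are open in their layers. They are path-connected, being connected, locally connected, locally compact and metrizable. A uniform filtration restricts to a uniform filtration of any open subset.

**Remark 2.2.** The cohomological stratifications of [15, Def. 2.1] are uniform. The refinability condition there, as used in [15, Rem. 2.3 and Prop. 5.8], says that nested basic neighborhoods of points in one stratum induce isomorphisms on the compactly supported cohomology of every skeleton. Local constancy follows by (1). For wild strata we use the customary conventions that cohomology is sheaf cohomology and that the layers, as cohomology manifolds, are locally connected.

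On a wild stratum, an extension of locally constant sheaves need not be locally constant. We therefore use a weaker notion. Given a uniform filtration, call a sheaf **steady** if its pullback along every path in a stratum is constant. The set where a steady sheaf has nonzero stalks is saturated.

**Lemma 2.3.** *Steady sheaves are closed under kernels, cokernels, extensions and direct summands. If $A$ is saturated, and is either closed or contained in one layer, then $\mathbf H(A)$ is steady. In finite type its stalks are also finitely generated.*

*Proof.* Pullback is exact. Constant sheaves on $[0,1]$ are closed under the four operations, since the interval is connected and has vanishing $H^1$ with constant coefficients.

By (2), $\mathbf H(L_i)$ is steady. A saturated $A\subset L_i$ is open and closed in $L_i$, so $\mathbf H(A)$ is a summand of $\mathbf H(L_i)$. For closed saturated $A$, apply (2) successively to the sets $A\cap F_i$. The same steps preserve finite generation over a noetherian ring. ∎

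### 2.3. Charts and cellular sheaves

Let $\mathbf G$ be a sheaf of sets or modules on a locally connected space. Its **jump locus** $J(\mathbf G)$ is the closed set of points having no neighborhood on which $\mathbf G$ is constant.

A **chart** at a point $\xi$ is a morphism $\phi$ from a constant sheaf to $\mathbf G$, defined near $\xi$ and bijective on stalks at $\xi$. A chart exists whenever $\mathbf G_\xi$ is a finitely presented module, by lifting generators and relations. A map of constant sheaves on a connected space is bijective everywhere or nowhere. Hence, for any point $\eta$ at which a chart $\phi$ is bijective,
$$
\eta\notin J(\mathbf G)\iff \phi\text{ is bijective at all points near }\eta. \tag{3}
$$

Now let $X$ be a CW complex. Its face poset $\mathbf{Fc}(X)$ has an arrow $x\to y$ when $x\ge y$, that is, when $y$ is a face of $x$. The open star $\mathrm{st}(y)$ consists of the cells $x\geq y$. A sheaf is **cellular** if it is constant on every open cell.

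For a cellular sheaf, a germ at a point of $y$ extends uniquely over $\mathrm{st}(y)$. To see this, extend over $y$ and then over the cells $z>y$ in order of dimension. A germ at a point of the sphere $\partial z$ determines a section over $z$. Along a given section this depends locally constantly on the point, and $\partial z\cap\mathrm{st}(y)$ is connected.

Thus $\mathbf G(y)=\Gamma(\mathrm{st}(y);\mathbf G)$ identifies cellular sheaves with presheaves on $\mathbf{Fc}(X)$, and supplies a chart at every point. By (3), for $\xi\in y$,
$$
\xi\notin J(\mathbf G)\iff \mathbf G(y)\to\mathbf G(x)\text{ is bijective for all }x\ge y. \tag{4}
$$

Let $A$ be a finite set of cells which contains every cell lying between two of its members. Write $C(A)$ for the cochain complex freely generated over $R$ by $A$, with coboundary $\beta$ given by incidence numbers. If $A'$ is upward closed in $A$, there is an exact sequence
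$$
0\to C(A')\to C(A)\to C(A-A')\to0. \tag{5}
$$
For a bounded complex of finitely generated free modules, acyclicity is equivalent to each of the following: contractibility, acyclicity of the dual, and acyclicity modulo every maximal ideal of $R$.

If $Y$ is a subcomplex and $\xi\in y\subset Y$, then $Y-\{\xi\}$ deformation retracts onto $Y-\mathrm{st}(y)$. This gives the familiar description of $\mathbf H(Y)$. It is cellular, its value at $y$ is the homology of the dual of $C(\mathrm{st}(y)\cap Y)$, and its maps are dual to the inclusions of stars.

### 2.4. Canonical strata

The following construction is [15, Def. 5.1], indexed by dimension. Our $X_i$ is called $Y_{n-i}$ there.

**Definition 2.4.** Let $X_n=X$ be an $n$-dimensional CW complex. Suppose that subcomplexes $X_n\supset\dots\supset X_i$ have been defined, with $\dim X_i\le i$. A relation $x\ge y$ in $X_i$ is **$i$-invertible** if
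$$
C(\mathrm{st}(x)\cap X_k)\to C(\mathrm{st}(y)\cap X_k)
$$
is a quasi-isomorphism for every $k\ge i$. Form $X_{i-1}$ by deleting those cells $y$ of $X_i$ for which

* **(a)** every relation $x\ge y$ in $X_i$ is $i$-invertible, and
* **(b)** the cohomology of $C(\mathrm{st}(y)\cap X_i)$ is $R$, concentrated in degree $i$.

The $i$-invertible relations satisfy two-out-of-three. So the deleted set is upward closed in $X_i$. It contains all the $i$-cells of $X_i$, so $X_{i-1}$ is a subcomplex of dimension at most $i-1$.

The components of the sets $X_i-X_{i-1}$ are the **canonical strata**. Put $\delta(y)=\min\{i: y\subset X_i\}$. This function is order-preserving and satisfies $\delta(y)\ge\dim y$. The category $\mathbf S$ is the localization of $\mathbf{Fc}(X)$ at
$$
W=\{(x\ge y):\delta(x)=\delta(y)\}.
$$

**Lemma 2.5.** *Let $\mathbf G_i$ be the restriction of $\bigoplus_{k\ge i}\mathbf H(X_k)$ to $X_i$. Then*
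$$
X_{i-1}=J(\mathbf G_i)\cup\{\xi\in X_i:\mathbf H_i(X_i)_\xi=0\}. \tag{6}
$$
*In particular, $X_\bullet$ is uniform. The isomorphism classes of $\mathbf S$ are the canonical strata, and every endomorphism in $\mathbf S$ is invertible.*

*Proof.* By (4) and duality, (a) holds for $y$ exactly when its points lie outside $J(\mathbf G_i)$. Assume (a), and choose a maximal cell $w\ge y$ of $X_i$. Then $C(\mathrm{st}(y)\cap X_i)$ is homotopy equivalent to a copy of $R$ in degree $\dim w$. Both (b) and the non-vanishing of $\mathbf H_i(X_i)$ on $y$ therefore amount to $\dim w=i$. This proves (6). The layers are open in subcomplexes, hence locally connected, and uniformity follows.

A morphism of $\mathbf S$ is a composite of face relations and inverses of members of $W$. The function $\delta$ never increases along such a composite. If its values at the two ends agree, every factor lies in $W\cup W^{-1}$. Finally, two cells are joined by a zigzag in $W$ exactly when they lie in one component of a layer. ∎

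## 3. Deriving the frontier axiom

We want local homology to detect when one stratum approaches another. The top degree alone, which is used for this purpose in the proof of [15, Prop. 5.9], does not suffice over every ring. For instance, the punctured open cone on $\mathbb{RP}^2$ has $H^3_c=0$ over $\mathbb Q$. The next lemma uses all degrees and assumes no tameness.

**Lemma 3.1.** *Let $N$ be a dense open subset of a space $A$, with nonempty complement $B$. Then $\mathbf H(N)$ has a nonzero stalk at some point of $B$.*

*Proof.* Suppose that $\mathbf D(N;R)|_B=0$.

*Step 1: passing to a field.* The functor $G\mapsto\mathbf D(N;G)|_B$ is triangulated on the bounded derived category of abelian groups. Its kernel is therefore closed under cones and summands. If multiplication by some prime $\ell$ is not bijective on $R$, its cone has a shift of $\mathbb F_\ell$ as a summand. Otherwise $R$ has $\mathbb Q$ as a summand. So $\mathbf D(N;\Bbbk)|_B=0$ for some prime field $\Bbbk$.

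Let $j:N\to A$ and $\iota:B\to A$ be the inclusions, and put $\mathbf E=j_!\Bbbk$.

*Step 2: neighborhoods of a compact set $K\subset B$.* Choose a basis $U_1,U_2,\dots$ of relatively compact open neighborhoods of $K$ in $A$, with $\overline U_{s+1}\subset U_s$. Fix $q$ and put $V_s=H^q_c(U_s;\mathbf E)$. By (1) and continuity of sheaf cohomology,
$$
\varinjlim_s \mathrm{Hom}_\Bbbk(V_s,\Bbbk)=H^{-q}\big(K;\mathbf D(N;\Bbbk)|_K\big)=0.
$$
Fix $r$, and let $I_s$ be the image of $V_s\to V_r$ for $s\ge r$. We have shown that every functional on $V_r$ kills some $I_s$.

The decreasing chain $I_s$ must stabilize. Otherwise choose $v_s\in I_s-I_{s+1}$ for infinitely many $s$. These vectors are linearly independent, and a functional equal to $1$ on all of them kills no $I_s$. The stable value is killed by every functional, so it is zero. Thus the tower $(V_s)$ is pro-zero.

*Step 3: cohomology with supports in $K$.* The factorizations
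$$
H^q_{\overline U_{s+1}}(A;\mathbf E)\to V_s\to H^q_{\overline U_s}(A;\mathbf E)
$$
show that the tower $H^q_{\overline U_s}(A;\mathbf E)$ is pro-zero for every $q$. The sections over $A-K$ of a flabby resolution of $\mathbf E$ are the limit of the surjective tower of its sections over $A-\overline U_s$. Taking cones of the restriction maps from $A$ gives the Milnor sequence
$$
0\to{\varprojlim}^1 H^{q-1}_{\overline U_s}(A;\mathbf E)\to H^q_K(A;\mathbf E)\to\varprojlim H^q_{\overline U_s}(A;\mathbf E)\to0.
$$
Hence $H^\bullet_K(A;\mathbf E)=0$.

*Step 4: the contradiction.* For every open $V\subset B$ we now have
$$
H^\bullet_c(V;\iota^!\mathbf E)=\varinjlim_{K\subset V}H^\bullet_K(A;\mathbf E)=0.
$$
Comparing $V=B$ with $V=B-\{\xi\}$ shows that the stalk of $\iota^!\mathbf E$ at each $\xi\in B$ vanishes. The triangle $\iota_*\iota^!\mathbf E\to\mathbf E\to \mathrm Rj_*\Bbbk$ then gives $j_!\Bbbk\simeq \mathrm Rj_*\Bbbk$. But $N$ is dense, so the section $1$ of $j_*\Bbbk$ has a nonzero germ at every point of $B$, where $j_!\Bbbk$ vanishes. ∎

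For the rest of this section, fix a uniform filtration $F_\bullet$ of a space $X$.

**Lemma 3.2.** *Let $N\subset L_i$ be saturated, and let $\sigma\subset L_j$ be a stratum with $j<i$. Put $N'=\overline N\cap(F_{i-1}-F_j)$. If $\sigma$ meets $\overline N$ but not $\overline{N'}$, then $\mathbf H(N)$ is nonzero at every point of $\sigma$. In particular $\sigma\subset\overline N$.*

*Proof.* The set $F_j-\sigma$ is closed, so $U=X-\big(\overline{N'}\cup(F_j-\sigma)\big)$ is open. It contains $N$ and $\sigma$. Since $N$ is closed in $L_i$,
$$
A:=\overline N\cap U=N\cup(\overline N\cap\sigma).
$$
Here $N$ is open and dense in $A$, and its complement is nonempty. As $A$ is closed in $U$, the stalks of $\mathbf H(N)$ on $A$ may be computed in either $A$ or $X$. By Lemma 3.1, one of its stalks on $\sigma$ is nonzero. By Lemma 2.3 the sheaf is steady, so all its stalks on $\sigma$ are nonzero. ∎

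**Proposition 3.3.** *The closure of a saturated set is saturated.*

*Proof.* We treat saturated subsets of $F_i$ by induction on $i$, starting from $F_{-1}=\varnothing$. In the inductive step it suffices to consider $N\subset L_i$.

We show that $\overline N\cap L_j$ is saturated by downward induction on $j$. For $j=i$ this set is $N$. Let $j<i$, and let $\sigma\subset L_j$ be a stratum meeting $\overline N$. The set $N'$ of Lemma 3.2 is saturated by the induction on $j$. Therefore $\overline{N'}$ is saturated by the induction on $i$.

If $\sigma$ meets $\overline{N'}$, then $\sigma\subset\overline{N'}\subset\overline N$. If it does not, Lemma 3.2 gives $\sigma\subset\overline N$. ∎

Because uniformity passes to open subsets, this proposition also governs the separate local branches of a stratum. We use it in that form next.

## 4. Dispensing with cells

For a conical stratification, a constructible sheaf looks the same near any two points of a stratum. The following weaker statement holds without cones.

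**Lemma 4.1.** *Let $Y$ be a closed, locally connected set which is saturated for a uniform filtration of $X$. Let $\mathbf G$ be a steady sheaf on $Y$ with a chart at every point. Then $J(\mathbf G)$ is saturated, and it contains no stratum which is open in $Y$.*

*Proof.* Let $\sigma\subset Y$ be a stratum and $\xi\in\sigma$. Choose a chart $\phi$ at $\xi$, defined on $U\cap Y$ with $U$ open in $X$. Give $U$ the induced uniform filtration. Its stratum $\sigma'$ through $\xi$ is a neighborhood of $\xi$ in $\sigma$.

Let $N\subset U\cap Y$ be the set where $\phi$ is not bijective. The kernel and cokernel of $\phi$ are steady, so $N$ is saturated in $U$. It misses $\xi$, and hence misses $\sigma'$. By (3),
$$
J(\mathbf G)\cap\sigma'=\overline N\cap\sigma'.
$$
Proposition 3.3, applied in $U$, shows that this set is empty or equal to $\sigma'$. Thus $J(\mathbf G)\cap\sigma$ is open and closed in the connected set $\sigma$.

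If $\sigma$ is open in $Y$, then so is $\sigma'$, and $\overline N\cap\sigma'$ is empty. ∎

**Proposition 4.2.** *Let $F_\bullet$ be any uniform filtration of the space underlying a CW complex $X$. Then each stratum of $F_\bullet$ lies in a single canonical stratum.*

*Proof.* We show by downward induction that every $X_i$ is saturated for $F_\bullet$. This is clear for $X_n$. Suppose it holds for all $X_k$ with $k\ge i$. By Lemma 2.3, the sheaves $\mathbf G_i$ and $\mathbf H_i(X_i)$ are steady. So the second set on the right of (6) is saturated.

The subcomplex $X_i$ is locally connected, and the cellular sheaf $\mathbf G_i$ has charts. So $J(\mathbf G_i)$ is saturated by Lemma 4.1. By (6), $X_{i-1}$ is saturated.

Each stratum of $F_\bullet$ therefore lies in some $X_i-X_{i-1}$. Being connected, it lies in one component. ∎

This characterizes the canonical strata in terms of the topology of $X$ alone. We can now compare the categories arising from two cell structures, although homeomorphic complexes need not have isomorphic subdivisions [14].

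**Proposition 4.3.** *Homeomorphic CW complexes have equivalent categories $\mathbf S$.*

*Proof.* Let $\mathcal C$ be the category of sheaves of sets on $X$ which are locally constant on every canonical stratum. By Lemma 2.5 and Proposition 4.2, it depends only on the topology of $X$.

Its objects are cellular, since cells are contractible and lie in strata. Applying (4) on each $X_i$, a cellular sheaf lies in $\mathcal C$ exactly when the corresponding presheaf on $\mathbf{Fc}(X)$ inverts $W$. So $\mathcal C$ is equivalent to the category of presheaves on $\mathbf S$.

A presheaf $P$ is a retract of a representable if and only if $\mathrm{Hom}(P,-)$ preserves all small colimits [2, §6.5]. By Lemma 2.5, the only idempotents in $\mathbf S$ are identities, so such retracts are representable. Hence $\mathbf S$ is equivalent to the full subcategory of those $P\in\mathcal C$ for which $\mathrm{Hom}(P,-)$ preserves small colimits. ∎

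In Proposition 4.2 the cells supplied charts and local connectedness. Finite generation supplies both as well.

**Lemma 4.4.** *For a uniform filtration of finite type, the strata form a locally finite family, and every closed saturated set is locally connected.*

*Proof.* Call $(\xi,i)$ *bad* if every neighborhood of $\xi$ meets infinitely many strata in $L_i$. Suppose a bad pair exists. Choose one with $i$ minimal and, subject to that, with the index $j$ of the layer containing $\xi$ maximal. Then $j<i$, because $F_i$ is closed and strata are open in their layers. Let $\sigma$ be the stratum of $\xi$. Choose distinct strata $\tau_1,\tau_2,\dots\subset L_i$ and points of them converging to $\xi$.

By minimality of $i$, some open neighborhood $V$ of $\xi$ meets only finitely many strata $\rho\subset F_{i-1}-F_j$. By maximality of $j$, each such $\rho$ has a point with a neighborhood meeting only finitely many $\tau_t$. Discard these finitely many $\tau_t$.

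Let $N$ be the union of any infinite subfamily of the remaining $\tau_t$. Its closure contains none of the strata $\rho$, so by Proposition 3.3 it misses them all. Thus the set $N'$ of Lemma 3.2 misses $V$. The saturated set $\overline{N'}$ then misses $\xi$, and hence misses $\sigma$. Since $\xi\in\overline N$, Lemma 3.2 gives $\mathbf H(N)_\xi\ne0$.

Partition the family into infinitely many infinite subfamilies, with unions $N_1,N_2,\dots$. By (2), the modules $\mathbf H(N_1\cup\dots\cup N_s)_\xi$ form a strictly increasing chain of summands of $\mathbf H(L_i)_\xi$. That module is noetherian by Lemma 2.3, a contradiction. This proves local finiteness.

Now let $Y$ be closed and saturated, let $U$ be open, and let $\xi\in Y\cap U$. Take those strata of $U$ which lie in $Y$ and have $\xi$ in their closure. Their union is connected. By local finiteness in $U$, it contains a neighborhood of $\xi$ in $Y$. So the components of $Y\cap U$ are open. ∎

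Say that a filtration is **adapted** to a sheaf $\mathbf G$ if $\mathbf G$ is locally constant on its layers. Every filtration is adapted to $\mathbf G=0$.

**Theorem 4.5.** *Let $R$ be noetherian, and let $\mathbf G$ be a sheaf of $R$-modules with finitely generated stalks on a space $X$. Suppose $X$ has a uniform filtration $F_\bullet$ of finite type adapted to $\mathbf G$. Then it has one which is coarser than every uniform filtration adapted to $\mathbf G$. If the strata of $F_\bullet$ are $R$-homology manifolds, so are those of the coarsest filtration.*

*Proof.* Put $Z_0=X$ and
$$
Z_{d+1}=J\Big(\big(\mathbf G\oplus\mathbf H(Z_0)\oplus\dots\oplus\mathbf H(Z_d)\big)\big|_{Z_d}\Big).
$$
Write $F_r=X$. We claim that $Z_d$ is saturated for $F_\bullet$ and lies in $F_{r-d}$. Assume this up to $d$. The set $Z_d$ is locally connected by Lemma 4.4. By Lemma 2.3, the displayed sheaf is steady and has finitely presented stalks, so it has charts. Lemma 4.1 shows that $Z_{d+1}$ is saturated. It also shows that $Z_{d+1}$ misses $L_{r-d}$, since the strata in $Z_d\cap L_{r-d}$ are open in $Z_d$. This proves the claim, and so $Z_{r+1}=\varnothing$.

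Each $Z_d-Z_{d+1}$ is locally connected. The displayed sheaf, and hence each of its summands, is locally constant there. The sheaves $\mathbf H(Z_c)$ with $c>d$ vanish there. So $Z_\bullet$, read in reverse, is a uniform filtration of finite type adapted to $\mathbf G$.

Let $F'_\bullet$ be any uniform filtration adapted to $\mathbf G$. We already know that the $Z_d$ are locally connected and that the displayed sheaves have charts. Lemmas 2.3 and 4.1 therefore show inductively that every $Z_d$ is saturated for $F'_\bullet$. Hence every stratum of $F'_\bullet$ lies in a stratum of $Z_\bullet$.

Finally, let $\zeta$ be a stratum of $Z_\bullet$. Among the strata of $F_\bullet$ inside $\zeta$, one in the highest layer is open in $\zeta$. If its local homology is $R$ in a single degree, the same holds throughout $\zeta$ by local constancy. ∎

## 5. Placing one cell at a time

We return to a CW complex $X$. Definition 2.4 reconsiders a cell in every round until it is deleted, and compares it with all its remaining co-faces. We show that once $\delta$ is known strictly above $y$, only two values of $\delta(y)$ are possible, and two co-faces decide between them.

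Suppose $y$ is a $t$-cell with a proper co-face. Put $e=\min\{\delta(z):z>y\}$, so that $e>t$. Define
$$
B_e=\{y\}\cup\{z>y:\delta(z)=e\},\qquad B_k=\{z>y:\delta(z)=k\}\quad(k>e).
$$
Since $\delta$ is order-preserving, every cell of $B_e-\{y\}$ lies above or equals a $(t+1)$-cell of $B_e$. Choose $(t+1)$-cells $x_1,x_2\in B_e$, distinct if possible. The **test complex** of $y$ is
$$
T(y)=\bigoplus_{a=1,2}\ \bigoplus_{k\ge e}C\big(B_k-\mathrm{st}(x_a)\big).
$$
It has at most twice as many generators as $\mathrm{st}(y)$ has cells.

**Proposition 5.1.** *If $y$ has a proper co-face and $T(y)$ is acyclic, then $\delta(y)=e$. In every other case, $\delta(y)=\dim y$.*

*Proof.* If $\delta(y)=i$, condition (b) forces $X_i$ to contain an $i$-cell $z\ge y$, and then $\delta(z)=i$. So either $i=\dim y$, or $y$ has a proper co-face and $i=e$. It remains to show that $\delta(y)=e$ if and only if $T(y)$ is acyclic.

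The cell $y$ lies in the subcomplex $X_e$, and $\mathrm{st}(y)\cap X_k=B_e\cup\dots\cup B_k$ for $k\ge e$. By (5), the relation $x_a\ge y$ is $e$-invertible exactly when all the complexes $C\big((B_e\cup\dots\cup B_k)-\mathrm{st}(x_a)\big)$ are acyclic. Applying (5) again, inductively in $k$, we obtain
$$
T(y)\text{ is acyclic}\iff x_1\ge y\text{ and }x_2\ge y\text{ are }e\text{-invertible}.
$$
If $\delta(y)=e$, the right side holds by (a).

Conversely, assume the right side. Condition (b), with $i=e$, holds for $x_1$ and therefore for $y$. We verify (a) in two cases.

*Case $e=t+1$.* All cells of $B_e-\{y\}$ have dimension $t+1$. If there are $c$ of them, the acyclic complex $C(B_e-\{x_1\})$ has the form $R\to R^{c-1}$. So $c=2$ and $B_e=\{y,x_1,x_2\}$. This gives (a).

*Case $e\ge t+2$.* Here (b) gives $H^{t+1}C(B_e)=0$. Split $B_e-\{y\}$ into the set $P$ of cells $z$ for which $z\ge y$ is $e$-invertible, and its complement $P'$. Every relation within $B_e-\{y\}$ is $e$-invertible, since its cells have $\delta=e$. By two-out-of-three, no cell of $P$ is comparable with a cell of $P'$.

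Suppose $P'$ is nonempty. Then both $P$ and $P'$ contain $(t+1)$-cells. In $C(B_e)$ write $\beta y=u+u'$, with $u$ supported on $P$ and $u'$ on $P'$. The cochains $\beta u$ and $\beta u'$ have disjoint supports and sum to zero. So $u$ is a cocycle, and hence $u=\lambda\,\beta y$ for some $\lambda\in R$. Every $(t+1)$-cell of $B_e$ has coefficient $\pm1$ in $\beta y$. A coefficient in $P$ gives $\lambda=1$, while a coefficient in $P'$ gives $\lambda=0$. Thus $P'$ is empty and (a) holds.

In both cases $y$ is deleted from $X_e$, so $\delta(y)=e$. ∎

**Example 5.2.** Attach a 2-sphere to a disk at a boundary vertex $y$. Then $e=1$, and $x_1,x_2$ are the two boundary edges of the disk at $y$. The cells of the sphere strictly above $y$ span a summand of $T(y)$ with the shifted cohomology of a circle. So $y$ is a stratum by itself.

Lemma 2.5 and Propositions 4.2, 4.3 and 5.1 together prove the full form of Theorem 1.1.

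**Theorem 5.3.** *Let $X$ be a locally finite, finite-dimensional regular CW complex, and let $R$ be a nonzero commutative ring.*

1. *The canonical filtration is uniform, and it is coarser than every uniform filtration of the underlying space. Two cells are isomorphic in $\mathbf S$ if and only if they meet a common stratum of some uniform filtration.*
2. *A homeomorphism between such complexes carries canonical strata onto canonical strata, and induces an equivalence between their categories $\mathbf S$.*
3. *The function $\delta$, and hence $\mathbf S$, is determined in one pass through the cells in order of decreasing dimension. Each cell $y$ needs at most one acyclicity test, on a complex with at most $2\,|\mathrm{st}(y)|$ generators.*

## 6. Algorithms

Let $X$ be finite, of dimension $n$, with $m$ cells and at most $p$ cells in each star. It is given by its Hasse diagram with incidence signs. We count operations on a random access machine, with unit cost for arithmetic in the fixed ring $R$.

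### 6.1. Description

Proposition 5.1 translates directly into the following procedure.

```
Algorithm: Sweep(X)
01  for t = n, n-1, ..., 0
02      for each t-cell y                 (independently)
03          set δ(y) = t
04          if y has a proper co-face and T(y) is acyclic
05              set δ(y) = min { δ(z) : z > y }
06  delete all Hasse edges whose ends have different values of δ
07  return δ and the components of the remaining graph
```

The algorithm of [15, §6] has $n+1$ rounds. Each round makes a cohomology computation for every remaining cell, and up to one for every remaining Hasse edge. `Sweep` makes at most $m$ tests altogether.

### 6.2. Complexity

A graph search builds $T(y)$ in time proportional to the number of cells and Hasse edges in $\mathrm{st}(y)$. Over a field, $T(y)$ is acyclic exactly when the rank of $\beta$ is half the number of generators. This rank can be found in $O(p^\omega)$ operations, where $\omega>2$ is any feasible exponent for matrix multiplication [11]. So $m$ processors find $\delta$ in time $O((n+1)p^\omega)$.

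Now let $X$ be simplicial, with $n$ fixed. Each simplex lies in fewer than $2^{n+1}$ stars and has at most $n+1$ facets. Therefore
$$
\text{all the complexes }T(y)\text{ together have size }O(m), \tag{7}
$$
and everything except the tests takes time $O(m)$. Over a field the total sequential cost is $O(mp^{\omega-1})$. In low dimensions the dependence on $p$ disappears.

**Proposition 6.1.** *For every $R$, the canonical strata of a simplicial complex of dimension at most three can be computed in time $O(m)$.*

*Proof.* Consider the matrix of $\beta$ from degree $s$ to degree $s+1$ in a summand $C(B_k-\mathrm{st}(x_a))$ of $T(y)$. Let $t=\dim y$.

* If $s=t$, the matrix has at most one column.
* If $s=t+1$, each row has at most two nonzero entries, since a $(t+2)$-simplex containing $y$ has two facets containing $y$.
* If $s\ge t+2$ and the matrix is nonempty, then $s=2$ and $k=3$. By (b), a 2-cell with $\delta=3$ has exactly two proper co-faces. So each column has at most two nonzero entries.

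After transposing if necessary, the kernel is defined by equations of the forms $u_i=\pm u_j$ and $u_i=0$. Join $i$ to $j$ for each equation of the first form. Over a field, a component of this graph contributes one to the nullity if its signs are consistent and it carries no equation of the second form. Otherwise it contributes zero. So a graph search finds the rank in linear time.

The rank depends only on whether the characteristic is two, and it can only drop in characteristic two. Acyclicity over $R$ is detected by its residue fields. It therefore suffices to test over $\mathbb Q$ if $2$ is a unit of $R$, and over $\mathbb F_2$ if it is not. Now apply (7). ∎

### 6.3. Hardness

The **size** of a square matrix is its number of rows plus its number of nonzero entries.

**Proposition 6.2.** *Given a square matrix $A$ of size $s$ with entries in $\{0,\pm1\}$, one can construct in time $O(s)$ a 4-dimensional simplicial complex with a vertex $y$ such that, for every $R$,*
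$$
\delta(y)=\begin{cases}1&\text{if }A\text{ is invertible over }R,\\ 0&\text{otherwise.}\end{cases}
$$

*Proof.* *Step 1: a symmetric matrix with short rows.* View rows as linear forms. Write a row with more than three terms as $f+g$, where $f$ has two terms. Introduce a new variable $u$, and replace the row by the two rows $f-u$ and $g+u$. This preserves the determinant up to sign. Repeat until all rows have at most three terms, and then treat the columns in the same way. The column operations preserve the bound on rows.

After $O(s)$ steps we have a matrix $A'$ with at most three nonzero entries in each row and column. Put
$$
Q=\begin{pmatrix}0&A'\\ A'^{\mathsf T}&0\end{pmatrix}.
$$
This matrix is symmetric, has zero diagonal and $h=O(s)$ rows, and is invertible over $R$ exactly when $A$ is.

*Step 2: a 3-manifold.* For each index $v$, take an oriented torus $P_v$ with five holes. Join $P_v$ to $P_w$ by an annulus for each unordered pair with $Q_{vw}\ne0$. Use further annuli to join $P_v$ to $P_{v+1}$, and cap the unused holes. Gluing compatibly with orientations gives a closed connected oriented surface $\Sigma$ of positive genus.

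Place an oriented disk $D_v$ in the interior of $P_v\times[0,1]$. For each $w$ with $Q_{vw}\ne0$, extend a finger of $D_v$ into the corresponding thickened annulus. There let it clasp the finger of $D_w$ once, with sign $Q_{vw}$. The curves $\partial D_v$ form a link in $\Sigma\times[0,1]$.

Let $E$ be the exterior of this link. Let $\mu_v$ be the meridians, and $\lambda_v$ the longitudes determined by the disks. The punctured disks show that
$$
\lambda_v=\sum_wQ_{vw}\,\mu_w\quad\text{in }H_1(E). \tag{8}
$$
Fill each link torus with a solid torus in which $\lambda_v$ bounds a disk. The result is a 3-manifold $M$, bounded by two copies $\Sigma_1,\Sigma_2$ of $\Sigma$.

Cutting $E$ along the ends of the thickened annuli and caps leaves $O(h)$ pieces, drawn from a finite list independent of $A$. Triangulate the pieces in this list once, compatibly along the cuts and with the arcs of the $\lambda_v$ simplicial. Each link torus meets boundedly many pieces, so the fillings also come from a finite list. After two barycentric subdivisions we have a simplicial triangulation of $M$, built in time $O(s)$.

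*Step 3: its homology.* Fix $a\in\{1,2\}$ and use coefficients in $R$. The pair $(\Sigma\times[0,1],\Sigma_a)$ is acyclic, so $H_q(E,\Sigma_a)\cong H_{q+1}(\Sigma\times[0,1],E)$. By excision, this group is free on the meridians for $q=1$, free on the link tori for $q=2$, and zero otherwise.

Likewise $H_q(M,E)$ is free on the filling disks for $q=2$, free on the filling solid tori for $q=3$, and zero otherwise. In the sequence of the triple $(M,E,\Sigma_a)$, the map $H_3(M,E)\to H_2(E,\Sigma_a)$ is an isomorphism. By (8), the map $H_2(M,E)\to H_1(E,\Sigma_a)$ is $Q$. Hence $(M,\Sigma_a)$ is acyclic exactly when $Q$ is invertible.

*Step 4: the complex.* Form $K$ from $M$ by coning $\Sigma_1$ and $\Sigma_2$ to new vertices $c_1$ and $c_2$. Let $X=y*K$ be the cone on $K$, and put $x_a=y*c_a$.

The open cells strictly above $y$, other than $x_1$ and $x_2$, form an open 4-manifold in $X$. They have $\delta=4$ by (6). The link of $x_a$ is $\Sigma$, which has nonzero first cohomology. So $\delta(x_a)\ne4$, and Proposition 5.1 gives $\delta(x_a)=1$.

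At $y$ we therefore have $e=1$ and $B_1=\{y,x_1,x_2\}$. Both complexes $C(B_1-\mathrm{st}(x_a))$ are acyclic. Up to a shift, $C(B_4-\mathrm{st}(x_1))$ is the cochain complex of the pair $\big(M\cup(c_2*\Sigma_2),\,c_2\big)$, so it computes $H^\bullet(M,\Sigma_2)$. In the same way $C(B_4-\mathrm{st}(x_2))$ computes $H^\bullet(M,\Sigma_1)$. Step 3 and Proposition 5.1 complete the proof. ∎

**Theorem 6.3.** *Fix $n$, and consider the computation of canonical strata, with their dimensions, for $n$-dimensional simplicial complexes with $m$ simplices. Let $\alpha\ge1$.*

1. *If $n\le3$, it can be done in time $O(m)$, for every $R$.*
2. *If $n\ge4$, an $O(m^\alpha)$ algorithm yields an $O(s^\alpha)$ algorithm deciding invertibility over $R$ of $\{0,\pm1\}$-matrices of size $s$.*
3. *For $R=\mathbb Q$, the converse of (2) holds as well.*

*Proof.* Part (1) is Proposition 6.1. Part (2) follows from Proposition 6.2, after adding a disjoint $n$-simplex if $n>4$. This does not change $\delta(y)$, which depends only on $\mathrm{st}(y)$ by Proposition 5.1.

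For (3), give $T(y)$ the inner product in which its generators are orthonormal. The images of $\beta$ and $\beta^{\mathsf T}$ are orthogonal, so
$$
\ker(\beta+\beta^{\mathsf T})=\ker\beta\cap(\operatorname{im}\beta)^\perp\cong H^\bullet T(y).
$$
This is Eckmann's discrete Hodge decomposition [7]. Each test thus asks whether one $\{0,\pm1\}$-matrix is invertible. By (7), the sizes $s_y$ of these matrices sum to $O(m)$. Since $\alpha\geq 1$, the total cost is $O\big(m+\sum_y s_y^\alpha\big)=O(m^\alpha)$. ∎
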